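\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf An elementary solution of inverse spectral problems for operators with global delay on a star graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Buterin introduced Sturm--Liouville-type operators with global delay on graphs. For a star with three edges, he proved that two subspectra determine the potentials, characterized the spectra and the subspectra, and established uniform stability. We give a short self-contained proof of all these results in their original generality. It uses neither Riesz bases nor the theory of sine-type functions, and it needs no separate treatment of multiple eigenvalues. Instead, it rests on one estimate for an infinite product on a horizontal line and on a Volterra equation. The same argument gives the uniform stability of the recovery from subspectra, which the original paper left open.

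\smallskip
Key words: functional-differential operator, global delay, metric graph, inverse spectral problem, characterization, uniform stability

\smallskip
2010 Mathematics Subject Classification: 34A55 34K29 34B45

\section{Introduction}

A delay on a metric graph is called {\it global} if it passes through the vertices, so that the equation on one edge contains the unknown function from a preceding edge. Such operators were introduced by Buterin \cite{B23} and studied further in \cite{B23b, WYBD}. The main result of \cite{B23} is a complete solution of the inverse spectral problem on a star with three unit edges and unit delay. It consists of five theorems: asymptotics, uniqueness, two characterizations and uniform stability. Our aim is to give a simpler proof of all five.

The only proof known to us is the original one, and it has two parts. For complete spectra, it invokes Theorems~4--7 of \cite{B22} on functions of sine type. These rely on the Levin--Golovin theorem about Riesz bases of exponentials. The last of them is proved by estimating an infinite product at every unperturbed zero, with near factors, distant factors and multiple zeros handled separately. For subspectra, one proves that a system of cosines and their derivatives in the spectral parameter is a Riesz basis, and then solves a moment problem.

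We replace this by two observations.

(i) Moving a zero $t_n^2$ of a function of $\lambda=\rho^2$ to $t_n^2+d_n$ multiplies the function by $1+p_n,$ where $p_n=d_n/(t_n^2-\rho^2).$ If $\{d_n\}\in l_2,$ then $\sum|p_n|=O(1/|\rho|)$ on a horizontal line above all $\pm t_n.$ Our functions are $O(|\rho|)$ on that line. Hence, all nonlinear terms of the product together contribute $O(1/|\rho|),$ which is square integrable, while the linear term is controlled by Plancherel's theorem. The new zeros occur only in numerators, so it does not matter whether they collide.

(ii) A subspectrum prescribes a divisor of the characteristic function. The unknown part of that function is therefore a remainder of division. Long division of polynomials is a triangular linear system, and its analogue here is a Volterra equation of the second kind.

Several ingredients are not ours. Lemma~1 is the computation of \cite[Section~4]{B23}, and Lemma~2 is a standard application of Rouch\'e's theorem. The use of Liouville's theorem for uniqueness follows \cite[Lemma~7]{B23}. Comparing an entire function with a copy having perturbed zeros is a classical device; see Levin and Ostrovskii \cite{LO}, and \cite{HM} for the dependence of the kernel on the zeros. The product relative to a model function and its Cauchy--Schwarz bound also occur in \cite{B22}. Norms on a shifted line are used for Weyl functions in \cite{K26}. We prove everything that we need, apart from textbook theorems of complex and Fourier analysis.

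Section~2 contains the statements. The characteristic functions are computed in Section~3. Section~4 locates their zeros and develops observation~(i). Section~5 develops observation~(ii) and solves the inverse problems.

\section{Inverse problems}

The recovery of a Sturm--Liouville operator from two spectra originates with Borg \cite{Borg}. Its counterpart in \cite{B23} concerns the boundary value problems ${\cal G}_k(q_2,q_3),$ $k=1,2,$ with complex-valued $q_2,q_3\in L_2(0,1):$
\begin{gather}
-y_1''=\lambda y_1, \qquad -y_j''+q_j(x)y_1=\lambda y_j, \quad j=2,3, \qquad 0<x<1, \label{eq}\\
y_1(0)=0, \qquad y_1(1)=y_2(0)=y_3(0), \label{bc1}\\
y_1'(1)=y_2'(0)+y_3'(0), \qquad y_{k+1}(1)=0, \qquad y_{4-k}'(1)=0. \label{bc2}
\end{gather}
Let $\Lambda_k$ be the spectrum of ${\cal G}_k(q_2,q_3).$ As in \cite{B23}, eigenvalues are counted with their multiplicities as zeros of the characteristic function. The symbol $\{\varkappa_n\}$ stands for various sequences in $l_2.$ Put $\omega_j=\int_0^1q_j(x)\,dx$ and
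\begin{equation}\label{S}
F_k(\rho^2)=S_k(\rho):=\rho\,\frac{1+3\cos2\rho}2\sin\rho-\frac{\omega_2+\omega_3}4\cos2\rho+(-1)^k\frac{\omega_2-\omega_3}4.
\end{equation}
We write the zeros of $F_k$ as $(z_{n,k}^0)^2,$ $n\ge0,$ where $0\le{\rm Re}\,z_{n,k}^0\le{\rm Re}\,z_{n+1,k}^0.$ Theorems~1--5 and Corollary~1 below are the results of \cite{B23}, with the same numbers.

\medskip
{\bf Theorem 1. }{\it For $k=1,2,$ one has $\Lambda_k=\{\lambda_{n,k}\}_{n\ge1},$ where}
\begin{equation}\label{as}
\lambda_{n,k}=z_{n,k}^2, \qquad z_{n,k}=z_{n,k}^0+\frac{\varkappa_n}n.
\end{equation}

{\bf Corollary 1. }{\it The spectrum splits as $\Lambda_k=\{\mu_{n,k}\}_{|n|\in{\mathbb N}}\cup\{\xi_{n,k}\}_{n\ge0}$ so that, for $n\ne0,$
\begin{gather}
\mu_{n,k}=\eta_{n,k}^2, \qquad \eta_{n,k}=\pi n+\sigma+(-1)^n\frac{\gamma_k}{\pi n}+\frac{\varkappa_n}n, \label{mu}\\
\xi_{n,k}=\zeta_{n,k}^2, \qquad \zeta_{n,k}=\pi n+(-1)^n\frac{\omega_{k+1}}{4\pi n}+\frac{\varkappa_n}n, \label{xi}
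\end{gather}
where}
\begin{equation}\label{gam}
\sigma=\frac12\arccos\Big(-\frac13\Big), \qquad \gamma_k=\frac{2\omega_{4-k}-\omega_{k+1}}{8\sqrt3}.
\end{equation}

A part of $\Lambda_k$ having the form (\ref{mu}) is called a $\mu$-{\it subspectrum}.

\medskip
{\bf Inverse Problem 1.} Recover $q_2$ and $q_3$ from the spectra $\Lambda_1$ and $\Lambda_2.$

\medskip
{\bf Inverse Problem 2.} Recover $q_2$ and $q_3$ from $\mu$-subspectra of the two problems.

\medskip
{\bf Theorem 2. }{\it Two pairs of potentials having a common $\mu$-subspectrum for each $k=1,2$ coincide.}

\medskip
{\bf Theorem 3. }{\it Any two complex sequences $\{\mu_{n,k}\}_{|n|\in{\mathbb N}},$ $k=1,2,$ of the form (\ref{mu}) with arbitrary $\gamma_1,\gamma_2\in{\mathbb C}$ are $\mu$-subspectra of the problems ${\cal G}_k(q_2,q_3)$ for some $q_2,q_3\in L_2(0,1).$}

\medskip
Inverse Problem~1 is thus overdetermined, and its solvability involves one more condition. Let $\alpha_k$ be the first nonzero Taylor coefficient of $F_k$ at the origin. Put $\lambda_{n,k}^0=(z_{n,k}^0)^2$ if $z_{n,k}^0\ne0,$ and $\lambda_{n,k}^0=-1$ otherwise.

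\medskip
{\bf Theorem 4. }{\it Complex sequences $\{\lambda_{n,k}\}_{n\ge1},$ $k=1,2,$ are the spectra of the problems ${\cal G}_k(q_2,q_3)$ for some $q_2,q_3\in L_2(0,1)$ if and only if:

(i) they have the form (\ref{as}), with $z_{n,k}^0$ defined through (\ref{S}) by some $\omega_2,\omega_3\in{\mathbb C};$

(ii) the functions $(\Delta_k-\Delta_0)(\rho^2),$ $k=1,2,$ have exponential type at most $2$ in $\rho,$ where}
\begin{equation}\label{Del}
\Delta_0(\rho^2)=\frac{\sin\rho}{2\rho}(1+3\cos2\rho), \qquad
\Delta_k(\lambda)=-\frac{\alpha_k}{\lambda_{0,k}^0}\prod_{n=1}^\infty\frac{\lambda_{n,k}-\lambda}{\lambda_{n,k}^0}.
\end{equation}

From now on, a tilde marks objects that belong to a second pair of potentials $\tilde q_2,\tilde q_3.$ In the next theorem, as in \cite[Lemma~6]{B23}, the numbers $\omega_2,\omega_3$ defining $z_{n,k}^0$ are fixed.

\medskip
{\bf Theorem 5. }{\it To every $r>0$ there corresponds $C_r$ with the following property. If the sequences $\{n(z_{n,k}-z_{n,k}^0)\}_{n\ge1}$ and $\{n(\tilde z_{n,k}-z_{n,k}^0)\}_{n\ge1},$ $k=1,2,$ have $l_2$-norms at most $r,$ then}
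$$
\sum_{j=2}^3\|q_j-\tilde q_j\|_{L_2(0,1)}\le C_r\sum_{k=1}^2\|\{n(z_{n,k}-\tilde z_{n,k})\}_{n\ge1}\|_{l_2}.
$$

Estimates of this kind were first obtained by Savchuk and Shkalikov \cite{SS} for the classical Sturm--Liouville operator. The route through \cite{B22} has also been taken for other problems, e.g., in \cite{K23, Bon24}. An analogue of Theorem~5 for Inverse Problem~2 was anticipated, without a precise statement, in \cite[Section~2]{B23}. It is a by-product of our proof.

\medskip
{\bf Theorem 6. }{\it Fix $\gamma_1,\gamma_2\in{\mathbb C}$ and put $\eta_{n,k}^0=\pi n+\sigma+(-1)^n\gamma_k/(\pi n).$ To every $r>0$ there corresponds $C_r$ with the following property. If $\{\eta_{n,k}^2\}$ and $\{\tilde\eta_{n,k}^2\}$ are $\mu$-subspectra for two pairs of potentials, and the sequences $\{n(\eta_{n,k}-\eta_{n,k}^0)\}$ and $\{n(\tilde\eta_{n,k}-\eta_{n,k}^0)\},$ $k=1,2,$ have $l_2$-norms at most $r,$ then}
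$$
\sum_{j=2}^3\|q_j-\tilde q_j\|_{L_2(0,1)}\le C_r\sum_{k=1}^2\|\{n(\eta_{n,k}-\tilde\eta_{n,k})\}_{|n|\in{\mathbb N}}\|_{l_2}.
$$

\section{Characteristic functions}

For $\tau>0,$ let ${\cal P}_\tau$ be the space of functions
$$
W(\rho)=\int_0^\tau w(x)\cos\rho x\,dx, \qquad \|W\|:=\|w\|_{L_2(0,\tau)}<\infty.
$$
We call $w$ the {\it kernel} of $W.$ Take any horizontal line. By the Paley--Wiener theorem \cite[Lecture~10]{Lev}, ${\cal P}_\tau$ consists precisely of the even entire functions of exponential type at most $\tau$ that are square integrable on this line. By Plancherel's theorem, the $L_2$-norm on the line is an equivalent norm in ${\cal P}_\tau.$

Introduce the functions
$$
D(\rho)=\frac{1+3\cos2\rho}2=2\cos^2\rho-\sin^2\rho, \qquad H(\rho)=D(\rho)\sin\rho.
$$
With $a_k=2\sqrt3\,\gamma_k$ and $b_k=-\omega_{k+1}/4,$ formula (\ref{S}) becomes
\begin{equation}\label{S2}
S_k=\rho H-\frac{\omega_{k+1}}2\cos^2\rho+\frac{\omega_{4-k}}2\sin^2\rho=\rho H+a_k\sin^2\rho+b_kD.
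\end{equation}

{\bf Lemma 1. }{\it The characteristic function of ${\cal G}_k(q_2,q_3)$ equals $\theta_k(\rho)/\rho^2,$ where $\theta_k=S_k+W_k,$ and the kernels $w_k$ of $W_k\in{\cal P}_2$ are determined by
\begin{equation}\label{qw}
(q_2+q_3)(x)=4(w_1+w_2)(2-2x), \qquad (q_2-q_3)(x)=4(w_1-w_2)(2x).
\end{equation}
Conversely, let $S_k$ be built from arbitrary $\omega_2,\omega_3\in{\mathbb C},$ and let $W_k\in{\cal P}_2$ obey $(S_k+W_k)(0)=0$ for $k=1,2.$ Then $\theta_k=S_k+W_k$ for the potentials defined by (\ref{qw}).}

\medskip
{\it Proof.} Put $s(x)=\rho^{-1}\sin\rho x$ and $Q_j(x)=\int_0^xs(x-t)q_j(t)s(t)\,dt.$ The solutions of (\ref{eq}), (\ref{bc1}) are
$$
y_1=c_1s(x), \qquad y_j=c_1\big(s(1)\cos\rho x+Q_j(x)\big)+c_js(x), \quad j=2,3.
$$
Conditions (\ref{bc2}) form a linear system for $c_1,c_{k+1},c_{4-k},$ whose determinant is the characteristic function:
$$
\begin{vmatrix}
\cos\rho & -1 & -1\\
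s(1)\cos\rho+Q_{k+1}(1) & s(1) & 0\\
Q_{4-k}'(1)-\sin^2\rho & 0 & \cos\rho
\end{vmatrix}
=\frac{H(\rho)}\rho+Q_{k+1}(1)\cos\rho+Q_{4-k}'(1)\frac{\sin\rho}\rho.
$$
Multiply it by $\rho^2$ and use the identities
\begin{align*}
4\cos\rho\,\sin\rho(1-t)\,\sin\rho t&=\cos\rho(2-2t)+\cos2\rho t-2\cos^2\rho,\\
4\sin\rho\,\cos\rho(1-t)\,\sin\rho t&=\cos\rho(2-2t)-\cos2\rho t+2\sin^2\rho.
\end{align*}
In view of (\ref{S2}), the result is $S_k+W_k$ with
$$
W_k(\rho)=\frac14\int_0^1\Big((q_2+q_3)(t)\cos\rho(2-2t)+(q_{k+1}-q_{4-k})(t)\cos2\rho t\Big)dt.
$$
This pair of formulae is equivalent to (\ref{qw}). For the converse, note that they give $W_k(0)=\frac12\int_0^1q_{k+1}(t)\,dt,$ while $S_k(0)=-\omega_{k+1}/2.$ So the potentials (\ref{qw}) have the prescribed integrals $\omega_2,\omega_3,$ and the first assertion applies. $\hfill\Box$

\section{Zeros of a model entire function}

An even entire function of $\rho$ is an entire function of $\lambda=\rho^2.$ Its zeros in the variable $\lambda,$ repeated according to multiplicity, will be called its $\lambda$-{\it zeros}.

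Since $\sin^2\sigma=2/3,$ we have $D(\rho)=-3\sin(\rho-\sigma)\sin(\rho+\sigma).$ Thus, the zeros of $H$ are $\pi n$ and $\pi n\pm\sigma,$ $n\in{\mathbb Z},$ and
\begin{equation}\label{Hp}
H'(\pi n)=2(-1)^n, \qquad H'(\pi n\pm\sigma)=-\frac4{\sqrt3}(-1)^n.
\end{equation}
Let $0=\rho_0<\rho_1<\ldots$ be the nonnegative ones. At distance at least $\delta>0$ from all zeros of $H,$ the usual lower bound for the sine gives
\begin{equation}\label{low}
|D(\rho)|\ge c_\delta e^{2|{\rm Im}\rho|}, \qquad |H(\rho)|\ge c_\delta e^{3|{\rm Im}\rho|}, \qquad c_\delta>0.
\end{equation}
This applies on the circles $\Gamma_m=\{|\rho|=\pi(m+1/2)\},$ $m\in{\mathbb N},$ whose distance from the zeros is $\pi/2-\sigma>1/2.$

\medskip
{\bf Lemma 2. }{\it Let $\theta=S+W,$ where $S=\rho H+a\sin^2\rho+bD$ with $a,b\in{\mathbb C},$ and $W\in{\cal P}_2.$ Then the $\lambda$-zeros of $\theta$ can be written as $z_n^2,$ $n\ge0,$ where}
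\begin{equation}\label{zn}
z_n=\rho_n-\frac{S(\rho_n)}{\rho_nH'(\rho_n)}+\frac{\varkappa_n}n, \qquad n\ge1.
\end{equation}

{\it Proof.} We have $|\theta-\rho H|\le Ce^{2|{\rm Im}\rho|},$ and the $\lambda$-zeros of $\rho H$ are $\rho_n^2,$ $n\ge0.$ By (\ref{low}), Rouch\'e's theorem applies on $\Gamma_m$ for large $m,$ and on $|\rho-\rho_n|=\delta$ for any small $\delta$ and large $n.$ Hence, the $\lambda$-zeros of $\theta$ are $(\rho_n+\varepsilon_n)^2,$ $n\ge0,$ with $\varepsilon_n\to0.$ Taylor's formula gives
$$
0=\theta(\rho_n)+\varepsilon_n\big(\rho_nH'(\rho_n)+O(1)+O(n\varepsilon_n)\big).
$$
Here $\theta(\rho_n)=O(1),$ $|H'(\rho_n)|\ge2$ and $\rho_n\asymp n.$ Therefore $\varepsilon_n=O(1/n),$ and then
$$
\varepsilon_n=-\frac{S(\rho_n)+W(\rho_n)}{\rho_nH'(\rho_n)}+O\Big(\frac1{n^2}\Big).
$$
Finally, $\{W(\rho_n)\}\in l_2$ by Bessel's inequality, because $\{e^{i(\pi n+c)x}\}_{n\in{\mathbb Z}}$ is orthogonal on $(0,2)$ for each real $c.$ $\hfill\Box$

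\medskip
{\bf Proof of Theorem 1 and Corollary 1.} Apply Lemma~2 to $\theta_k$ and to $S_k.$ Formula (\ref{zn}) survives a rearrangement or a sign change of finitely many terms. So it holds for $z_{n,k}^0,$ and for $\theta_k$ we may take $z_0=0.$ Subtraction gives (\ref{as}).

Next, $\{\rho_l\}_{l\ge0}$ is the union of $\{\pi n\}_{n\ge0}$ and $\{|\pi n+\sigma|\}_{n\in{\mathbb Z}}.$ The function $S/(\rho H')$ is odd, while $S(\pi n)=2b$ and $S(\pi n+\sigma)=2a/3.$ By (\ref{Hp}), any sequence $\{z_l\}_{l\ge0}$ of the form (\ref{zn}) therefore splits, up to signs, into $\{\zeta_n\}_{n\ge0}$ and $\{\eta_n\}_{n\in{\mathbb Z}}$ with
\begin{equation}\label{split}
\zeta_n=\pi n-\frac{(-1)^nb}{\pi n}+\frac{\varkappa_n}n, \qquad
\eta_n=\pi n+\sigma+\frac{(-1)^na}{2\sqrt3\,\pi n}+\frac{\varkappa_n}n, \qquad n\ne0.
\end{equation}
For $\theta_k,$ discard $\zeta_0=z_0=0$ and put $\xi_{0,k}=\eta_0^2.$ This gives (\ref{mu}) and (\ref{xi}). $\hfill\Box$

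\medskip
{\bf Remark 1.} A part of $\Lambda_k$ of the form (\ref{mu}), with any constant in place of $\gamma_k,$ agrees for large $|n|$ with the one just constructed. Hence, its complement has the form (\ref{xi}), and its constant is the one in (\ref{gam}). In particular, the two $\mu$-subspectra determine
\begin{equation}\label{om}
\omega_{k+1}=\frac8{\sqrt3}(\gamma_k+2\gamma_{3-k}), \qquad k=1,2.
\end{equation}

We now move the zeros. Call a sequence $\{t_n\}$ {\it admissible} if $\{t_n-h_n\}\in l_2$ for some pairwise distinct zeros $h_n$ of $H.$ Fix such a sequence and the line $L={\mathbb R}+iK,$ where $K=1+\sup|{\rm Im}\,t_n|.$ For $d=\{d_n\}\in l_2,$ put
$$
R_d(\rho)=\sum_nd_n\Big(\frac1{\rho-t_n}+\frac1{\rho+t_n}\Big), \qquad
\Pi_d(\rho)=\prod_n\Big(1+\frac{d_n}{t_n^2-\rho^2}\Big).
$$
Both converge absolutely and locally uniformly away from the points $\pm t_n.$ The next lemma is a form of Hilbert's inequality.

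\medskip
{\bf Lemma 3. }{\it One has $\|R_d\|_{L_2(L)}\le C\|d\|_{l_2}.$}

\medskip
{\it Proof.} By Fatou's lemma, we may assume that $d$ has finite support. Replacing $t_n$ with $h_n$ changes $1/(\rho\pm t_n)$ by at most $\sqrt\pi\,|t_n-h_n|$ in $L_2(L).$ By the Cauchy--Schwarz inequality, it thus changes $R_d$ by at most $C\|d\|_{l_2}.$ It remains to bound a sum over one progression $\pi{\mathbb Z}+c,$ $c\in\{0,\pm\sigma\}.$ On $L,$
$$
\sum_{n\in{\mathbb Z}}\frac{d_n}{\rho+\pi n+c}=-i\int_0^\infty e^{i(\rho+c)x}\varphi(x)\,dx, \qquad \varphi(x)=\sum_{n\in{\mathbb Z}}d_ne^{i\pi nx}.
$$
Since $\varphi$ is $2$-periodic, the squared $L_2(L)$-norm of this function is
$$
2\pi\int_0^\infty e^{-2Kx}|\varphi(x)|^2\,dx\le C\int_0^2|\varphi(x)|^2\,dx=2C\|d\|_{l_2}^2. \eqno\Box
$$

{\bf Lemma 4. }{\it Let $f\not\equiv0$ be an even entire function with $|f(\rho)|\le C(1+|\rho|)e^{\tau|{\rm Im}\rho|}.$ Let $\{t_n^2\}$ be all or a part of its $\lambda$-zeros, with $\{t_n\}$ admissible. Then, for $d\in l_2:$

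(a) $f\Pi_d$ is entire, and its $\lambda$-zeros are those of $f$ with each $t_n^2$ replaced by $t_n^2+d_n;$

(b) $\Pi_d\to1$ uniformly on $\Gamma_m$ as $m\to\infty;$

(c) $f\Pi_d-f\in{\cal P}_\tau,$ and the map $d\mapsto f\Pi_d-f$ is Lipschitz on bounded subsets of $l_2.$}

\medskip
{\it Proof.} The $n$-th factor of $\Pi_d$ is $(t_n^2+d_n-\lambda)/(t_n^2-\lambda),$ which gives (a). Write this factor as $1+p_n,$ where
$$
p_n=-\frac{d_n}{2\rho}\Big(\frac1{\rho-t_n}+\frac1{\rho+t_n}\Big).
$$
Let $\rho$ lie on $L,$ or on $\Gamma_m$ with large $m.$ Then $|\rho\pm t_n|\ge1/2$ for all $n.$ The number of points $\pm t_n$ in a vertical strip of unit width is uniformly bounded, so $\sum_n|\rho\pm t_n|^{-2}\le C.$ By the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
\sum_n|p_n|\le\frac{C\|d\|_{l_2}}{|\rho|}.
\end{equation}
Since $|\prod(1+p_n)-1|\le\exp(\sum|p_n|)-1,$ we obtain (b). By (b) and the maximum principle, $f\Pi_d$ has exponential type at most $\tau.$

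Now let $\rho\in L$ and $\|d\|_{l_2},\|\tilde d\|_{l_2}\le r.$ Numbering the factors by ${\mathbb N}$ and exchanging them one at a time, we get
$$
\Pi_d-\Pi_{\tilde d}=\sum_n(p_n-\tilde p_n)\prod_{l<n}(1+p_l)\prod_{l>n}(1+\tilde p_l).
$$
By (\ref{key}) and $|\rho|\ge1,$ the coefficient of each $p_n-\tilde p_n$ differs from $1$ by at most $C_r/|\rho|.$ Moreover, $\sum(p_n-\tilde p_n)=-R_{d-\tilde d}/(2\rho)$ and $|f|\le C|\rho|$ on $L.$ Applying (\ref{key}) to $d-\tilde d,$ we arrive at
$$
|f\Pi_d-f\Pi_{\tilde d}|\le C|R_{d-\tilde d}(\rho)|+\frac{C_r\|d-\tilde d\|_{l_2}}{|\rho|}, \qquad \rho\in L.
$$
By Lemma~3, the $L_2(L)$-norm of the right-hand side is at most $C_r\|d-\tilde d\|_{l_2}.$ The case $\tilde d=0$ and the Paley--Wiener theorem give $f\Pi_d-f\in{\cal P}_\tau.$ The general case is the Lipschitz estimate. $\hfill\Box$

\section{Solution of the inverse problems}

For Inverse Problem~2, we need division with remainder, in which the exponential type plays the role of the degree.

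\medskip
{\bf Lemma 5. }{\it For any $G\in{\cal P}_2$ and $V\in{\cal P}_3,$ there are unique $U\in{\cal P}_1$ and $W\in{\cal P}_2$ such that $V=(D+G)U+W.$ The map $(G,V)\mapsto W$ is Lipschitz on bounded sets.}

\medskip
{\it Proof.} Extend the kernels $g,v,u$ of $G,V,U$ by zero and then evenly to ${\mathbb R}.$ The function $(D+G)U$ belongs to ${\cal P}_3$ and has the kernel
\begin{equation}\label{ker}
\frac12u(x)+\frac34\big(u(x-2)+u(x+2)\big)+\frac12\int_{-1}^1g(x-t)u(t)\,dt.
\end{equation}
We need it to coincide with $v$ on $(2,3),$ which means that
\begin{equation}\label{Vol}
u(x)+T_gu(x)=\frac43v(x+2), \quad 0<x<1, \qquad T_gu(x):=\frac23\int_x^1g(x+2-t)u(t)\,dt.
\end{equation}
Iterating the bound $|T_gu(x)|^2\le\|G\|^2\int_x^1|u(t)|^2\,dt$ gives $\|T_g^n\|\le\|G\|^n/\sqrt{n!}$ in $L_2(0,1).$ Hence, $I+T_g$ is invertible, and the norm of its inverse is bounded in terms of $\|G\|.$ This proves existence and uniqueness. For two sets of data,
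$$
u-\tilde u=(I+T_g)^{-1}\Big(\frac43(v-\tilde v)(\,\cdot+2)-T_{g-\tilde g}\tilde u\Big).
$$
So $U$ is Lipschitz on bounded sets, and by (\ref{ker}) the same holds for $W.$ $\hfill\Box$

\medskip
Let two sequences of the form (\ref{mu}) be given. Define $\omega_2,\omega_3$ by (\ref{om}), so that (\ref{gam}) and (\ref{S2}) hold. Fix $k$ and omit it from the notation. The function $S$ factors up to a term in ${\cal P}_1:$
\begin{equation}\label{AB}
AB=S+ab\,\frac{\sin\rho}\rho, \qquad A:=D+a\,\frac{\sin\rho}\rho, \quad B:=\rho\sin\rho+b.
\end{equation}
Apply Lemma~2 and (\ref{split}) to $A\rho\sin\rho=\rho H+a\sin^2\rho,$ and remove the $\lambda$-zeros $(\pi n)^2,$ $n\ge0,$ of $\rho\sin\rho.$ We find that the $\lambda$-zeros of $A$ are $t_n^2,$ $n\in{\mathbb Z},$ where $t_n$ has the same asymptotics as $\eta_n$ in (\ref{mu}). In particular, $\{t_n\}$ is admissible. Put
\begin{equation}\label{E}
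\mu_0=0, \qquad d=\{\mu_n-t_n^2\}_{n\in{\mathbb Z}}\in l_2, \qquad E=A\Pi_d.
\end{equation}
By Lemma~4(a), the $\lambda$-zeros of $E$ are exactly $\mu_n,$ $n\in{\mathbb Z}.$

\medskip
{\bf Proof of Theorem 2.} By Remark~1, both pairs of potentials have the same $S.$ Both $\theta$ and $\tilde\theta$ are divisible by $E,$ so $(W-\tilde W)/E$ is entire. On $\Gamma_m$ with large $m,$ Lemma~4(b) and (\ref{low}) give $|E|\ge ce^{2|{\rm Im}\rho|}$ with $c>0.$ Hence, the quotient is bounded, and so it is constant. By the Riemann--Lebesgue lemma, it tends to zero along the points $\pi(m+1/2).$ Thus, $W_k=\tilde W_k$ for $k=1,2,$ and the potentials coincide by (\ref{qw}). $\hfill\Box$

\medskip
{\bf Proof of Theorem 3.} Lemma~4(c) for $f=A$ and for $f=AB,$ along with (\ref{AB}), gives
\begin{equation}\label{GV}
G:=E-D\in{\cal P}_2, \qquad V:=EB-S\in{\cal P}_3.
\end{equation}
By Lemma~5, $V=EU+W$ with $U\in{\cal P}_1$ and $W\in{\cal P}_2.$ In other words,
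$$
S+W=E\,(B-U).
$$
This function vanishes at the origin. Having done this for $k=1,2,$ we obtain from Lemma~1 potentials whose characteristic functions are $(E/\lambda)(B-U).$ The $\lambda$-zeros of the factor $E/\lambda$ are the prescribed numbers $\mu_n,$ $n\ne0.$ $\hfill\Box$

\medskip
The construction can be summarized as a procedure for Inverse Problem~2.

\medskip
{\bf Algorithm 1.} Starting from two $\mu$-subspectra:
\begin{itemize}
\item[(i)] Read off $\gamma_1,\gamma_2$ from (\ref{mu}) and compute $\omega_2,\omega_3$ by (\ref{om});
\item[(ii)] For each $k,$ form $E,$ $G$ and $V$ by (\ref{E}) and (\ref{GV});
\item[(iii)] Solve the Volterra equation (\ref{Vol}) and put $W_k=V-EU;$
\item[(iv)] Obtain $q_2,q_3$ from the kernels of $W_1,W_2$ by (\ref{qw}).
\end{itemize}

Inverse Problem~1 requires no division. Let $\{\lambda_{n,k}\}_{n\ge1}$ have the form (\ref{as}). This time take $t_n=z_{n,k}^0,$ $n\ge0,$ which is admissible by Lemma~2, and put
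$$
\lambda_{0,k}=0, \qquad d=\{\lambda_{n,k}-t_n^2\}_{n\ge0}\in l_2.
$$
Since $F_k$ has order $1/2,$ Hadamard's theorem gives $F_k(\lambda)=\alpha_k\prod_{n\ge0}(t_n^2-\lambda)/\lambda_{n,k}^0.$ Therefore, the definition (\ref{Del}) says that
\begin{equation}\label{prod}
\rho^2\Delta_k(\rho^2)=S_k\Pi_d.
\end{equation}

{\bf Proof of Theorem 4.} Let the sequences be the spectra. Then (i) is Theorem~1. The function $\theta_k/(S_k\Pi_d)$ is entire by Lemma~4(a), and it tends to $1$ on $\Gamma_m$ by (\ref{low}) and Lemma~4(b). The maximum principle yields
\begin{equation}\label{th}
\theta_k=S_k\Pi_d.
\end{equation}
Hence, $\rho^2(\Delta_k-\Delta_0)(\rho^2)=(S_k-\rho H)+W_k$ has type at most $2,$ which is (ii).

Conversely, assume (i) and (ii). By Lemma~4(c), $W_k:=S_k\Pi_d-S_k$ belongs to ${\cal P}_3.$ By (\ref{prod}),
$$
W_k=\rho^2(\Delta_k-\Delta_0)(\rho^2)-(S_k-\rho H).
$$
So $W_k$ has type at most $2,$ that is, $W_k\in{\cal P}_2.$ Since $S_k+W_k=\rho^2\Delta_k(\rho^2)$ vanishes at the origin, Lemma~1 provides potentials with the characteristic functions $\Delta_1$ and $\Delta_2.$ $\hfill\Box$

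\medskip
{\bf Proof of Theorem 5.} By the hypothesis, $z_{n,k}$ and $\tilde z_{n,k}$ obey (\ref{zn}) with the fixed function $S=S_k.$ By (\ref{split}) and Remark~1, both pairs of potentials then have the integrals $\omega_2,\omega_3.$ Thus, (\ref{th}) gives $W_k-\tilde W_k=S_k\Pi_d-S_k\Pi_{\tilde d}.$ Since $|z_{n,k}|,|\tilde z_{n,k}|\le C_rn,$ we have
$$
\|d\|_{l_2},\|\tilde d\|_{l_2}\le C_r, \qquad d_0=\tilde d_0, \qquad |d_n-\tilde d_n|\le C_rn|z_{n,k}-\tilde z_{n,k}|, \quad n\ge1.
$$
Lemma~4(c) yields $\|W_k-\tilde W_k\|\le C_r\|\{n(z_{n,k}-\tilde z_{n,k})\}\|_{l_2},$ and (\ref{qw}) turns this into the required estimate. $\hfill\Box$

\medskip
{\bf Proof of Theorem 6.} By Theorem~2, both pairs of potentials are those produced by Algorithm~1. For each $k,$ the objects $A,$ $B$ and $\{t_n\}$ in that construction depend only on $\gamma_1,\gamma_2.$ As in the preceding proof, the sequences defined in (\ref{E}) obey
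$$
\|d\|_{l_2},\|\tilde d\|_{l_2}\le C_r, \qquad \|d-\tilde d\|_{l_2}\le C_r\|\{n(\eta_{n,k}-\tilde\eta_{n,k})\}\|_{l_2}.
$$
The maps $d\mapsto(G,V)\mapsto W_k$ are Lipschitz on bounded sets by Lemmas~4(c) and~5. It remains to use (\ref{qw}). $\hfill\Box$

\end{document}
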